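\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\La}{\Lambda}
\newcommand{\Ki}{K_\infty}
\newcommand{\Kw}{K_{\infty,w}}
\newcommand{\Kc}{K^{\mathrm{cyc}}}
\newcommand{\MHG}{\mathfrak{M}_H(G)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
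\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{A short proof of the algebraic functional equation\\
for Selmer groups over $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the dual Selmer group, over a strongly admissible $p$-adic Lie
extension, of a non-CM elliptic curve with good ordinary reduction above
$p\geq5$. Backhausz and Z\'abr\'adi proved that if $X$ is torsion, then it
maps to its first Iwasawa adjoint with kernel of class zero and cokernel of an
explicit local class in $K_0(\MHG)$. We deduce this from Poitou--Tate duality
and one projective resolution, made of Galois cochains. The proof needs no
Cassels--Tate pairing, no control theorem and no estimates along the tower.
It gives an injective map, and it yields the algebraic functional equation
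whenever $X$ lies in $\MHG$.
\end{abstract}

\section{Introduction}

According to the noncommutative main conjecture \cite{CFKSV}, the dual Selmer
group $X$ of an ordinary elliptic curve $E$ over a $p$-adic Lie extension
$\Ki/K$ has a $p$-adic $L$-function as its characteristic element. The
functional equation of the complex $L$-function should therefore be visible in
$X$ itself. It should relate $X$ to its adjoint $\Ext^1_\La(X^\#,\La)$, where
$\La$ is the Iwasawa algebra of $G=\Gal(\Ki/K)$.

Z\'abr\'adi found such a relation over the false Tate curve extension
\cite{Z1} and over the $\GL_2$-extension \cite{Z2}. Backhausz and Z\'abr\'adi
\cite[Thm.\ 2.1]{BZ} then treated all strongly admissible extensions. They
showed that if $X$ is torsion, there is a map
\[
\varphi\colon X\to\Ext^1_\La(X^\#,\La)
\]
whose kernel has class zero in $K_0(\MHG)$, and whose cokernel has the class
of a sum of modules induced from $T_p(E)^*$ at certain infinitely ramified
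primes. The purpose of this note is to give a short proof of their theorem.

The original proof starts from Perrin-Riou's pairing \cite{P}, a limit of
Cassels--Tate--Flach pairings, over the cyclotomic $\Zp$-extension of each
number field $L$ in $\Ki$. It compares the Selmer group at that level with the
one over $\Ki$, bounds the errors uniformly in $L$ with the help of
computations from \cite{Z1,Z2}, and takes a second limit. Jha and Ochiai
\cite{JO} obtain a functional equation with only one limit, for more general
Galois representations. They use Flach's pairing, a control theorem and a
twisting lemma, and they assume among other things that $X$ lies in $\MHG$.

We work directly over $\Ki$. Enlarge $X$ to a module $Y$ by recording, along
with a Selmer cocycle, a choice of local trivialisations. The Pontryagin dual
of the cochain complex defining $Y$ is, after discarding a split summand, a
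projective resolution of $Y$. Applying $\Hom_\La(\cdot,\La)$ to it merely
replaces $E[p^\infty]$ by $T_p(E)$ in the coefficients. Poitou--Tate duality
then exhibits $X$ inside a quotient of the adjoint of $Y$, and $\varphi$ is
restriction from $Y$ to $X$. This is carried out in section \ref{pairing}.

The tools come from earlier work. The complex is a Selmer complex in the sense
of Nekov\'a\v{r} \cite{N}. Fukaya and Kato \cite{FK} use such complexes to
study noncommutative functional equations, and Lim and Sharifi \cite{LS} extend
Nekov\'a\v{r}'s duality to $p$-adic Lie extensions. Our Lemma \ref{cochains}
is an elementary form of the principle behind that duality and behind Jannsen's
spectral sequence \cite{J2}. We need neither of these two results, nor derived
categories or perfectness of complexes. The reason is that imposing the strict
condition at every prime away from $p$ leaves cohomology in a single degree.
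The only arithmetic duality we quote is the classical one for finite Galois
modules.

The same resolution computes the higher $\Ext$ groups of $X$. In section
\ref{higher} we read off that their classes vanish. This gives the functional
equation of \cite[Thm.\ 3.7]{BZ} without Hypothesis 1 of that paper.

\subsection{Notation}\label{notation}

Throughout, $K$ is a number field, $p\geq5$ is a prime, and $\Ki/K$ is
\emph{strongly admissible}. This means that it is Galois, contains
$\mu_{p^\infty}$, ramifies at only finitely many places, and has as its group
$G$ a $p$-adic Lie group of dimension at least $2$ with no element of order
$p$. Let $\Kc$ be the cyclotomic $\Zp$-extension of $K$, and put
\[
H=\Gal(\Ki/\Kc),\qquad \Gamma=G/H,\qquad \La=\La(G)=\Zp[[G]].
\]
For each finite prime $v$ of $K$ fix a prime $w$ of $\Ki$ above it. Let $\Kw$
be the union of the completions at $w$ of the finite layers, and let
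$G_v=\Gal(\Kw/K_v)$. The image of $G_v$ in $\Gamma$ is open, so
$\dim G_v\geq1$.

Modules are compact or discrete left modules, homomorphisms and cochains are
continuous, and unmarked tensor products are over $\Zp$. The duals
$M^\vee=\Hom(M,\Qp/\Zp)$ and $M^*=\Hom(M,\Zp)$ carry the contragredient
actions. The anti-involution $\#$ of $\La$ given by $g\mapsto g^{-1}$ turns a
left module $M$ into a right module $M^\#$. For compact $M$ we put
\[
a^i(M)=\Ext^i_\La(M^\#,\La).
\]
This is a left module, computed from a resolution by projective compact
modules. As $\La$ is noetherian, it is the usual $\Ext$ when $M$ is finitely
generated.

The words \emph{torsion} and \emph{torsion-free} refer to the noetherian domain
$\La(G_0)$, where $G_0$ is an open uniform subgroup of $G$. Thus a finitely
generated module is torsion exactly when it has rank $0$. The module $a^0(M)$
is always torsion-free, and it is zero if $M$ is torsion.

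The category $\MHG$ consists of the finitely generated $\La$-modules whose
quotient by the $p$-power torsion is finitely generated over $\La(H)$. Its
objects are torsion, and it is closed under subquotients and extensions
\cite[\S2]{CFKSV}. Whenever we give the \emph{class} $[M]\in K_0(\MHG)$ of a
module, we also assert that $M$ lies in $\MHG$.

Let $\cG$ be $G$ or some $G_v$, and let $d=\dim\cG$. The functor
$\Ind_{\cG}=\La\otimes_{\La(\cG)}(\cdot)$ is exact on finitely generated
modules. If $N$ is a $\La(\cG)$-module that is finitely generated over $\Zp$,
then inducing a resolution of $N$ gives $a^i(\Ind_{\cG}N)=\Ind_{\cG}N_i$, where
$N_i=\Ext^i_{\La(\cG)}(N^\#,\La(\cG))$. We use the following standard
consequence of Lazard's Poincar\'e duality
(\cite[Cor.\ 2.6]{J1}, \cite[Lemma 5]{J2}).
\begin{enumerate}
\item[(L)] Each $N_i$ is finitely generated over $\Zp$, and $N_i=0$ unless
$i\in\{d,d+1\}$. The module $N_{d+1}$ is finite. If $N$ is finite, then
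$N_d=0$.
\end{enumerate}

\subsection{Galois cohomology of elliptic curves over strongly admissible
extensions}

Let $E/K$ be an elliptic curve without complex multiplication whose reduction
at every prime above $p$ is good and ordinary. Put $T=T_p(E)$ and
$X=\Sel_{p^\infty}(E/\Ki)^\vee$, a finitely generated $\La$-module. Let
\[
P=\{\,v\nmid p\ :\ v\text{ ramifies infinitely in }\Ki
\text{ and }E[p^\infty]\subseteq E(\Kw)\,\}.
\]

\begin{remark}
This is the set $P_1\cup P_2$ as it is described in \cite{BZ}, in the
introduction, in the remark after Theorem 1.3 and in section 4. At primes of
good reduction, Definition 1.2 there asks instead for a point of order $p$ over
the cyclotomic $\Zp$-extension of $K_v$. The two conditions agree if $G$ is
pro-$p$. For other $G$ the latter can be more restrictive, and we use the
former.
\end{remark}

Fix a finite set $\Sigma$ of finite primes containing those above $p$, those
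ramified in $\Ki$, those of bad reduction, and \emph{at least one prime not
above $p$}. Let $G_\Sigma=\Gal(K_\Sigma/K)$, where $K_\Sigma$ is the maximal
extension unramified outside $\Sigma$ and infinity. From now on $v$ ranges over
$\Sigma$. For $v\mid p$ let $T_v^+\subset T$ be the Tate module of the formal
group, and for $v\nmid p$ let $T_v^+=0$. In both cases put $T_v^-=T/T_v^+$.

Let $\sigma\in G_\Sigma$ act on $\La$ by $\lambda\mapsto\lambda\sigma^{-1}$.
We obtain $\La$-modules with commuting diagonal Galois actions
\[
\TT=\La\otimes T,\qquad \TT_v^\pm=\La\otimes T_v^\pm,\qquad
\bA=\La^\vee\otimes T,\qquad \bA_v^\pm=\La^\vee\otimes T_v^\pm .
\]
The Weil pairing gives a perfect pairing $\TT\times\bA\to\mu_{p^\infty}$. For
$v\mid p$ the submodules $\TT_v^+$ and $\bA_v^+$ are exact annihilators of each
other. By Shapiro's lemma,
\[
H^i(G_\Sigma,\bA)=H^i(K_\Sigma/\Ki,E[p^\infty]),\qquad
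H^i(K_v,\bA_v^\pm)^\vee=\Ind_{G_v}H^i(\Kw,T_v^\pm\otimes\Qp/\Zp)^\vee .
\]
The global groups vanish for $i\geq3$, and the local ones vanish for $i\geq2$
because $p^\infty$ divides $[\Kw:K_v]$ \cite[8.3.18 and 7.1.8]{NSW}.

The Kummer image in $H^1(\Kw,E[p^\infty])$ equals the image of
$H^1(\Kw,T_v^+\otimes\Qp/\Zp)$. Both are zero for $v\nmid p$. For $v\mid p$ the
equality is \cite[Prop.\ 4.3]{CG}, as $\Kw$ is deeply ramified. So we have the
usual description
\begin{equation}\label{selmer}
\Sel_{p^\infty}(E/\Ki)=
\Ker\Big(H^1(G_\Sigma,\bA)\to\bigoplus_v H^1(K_v,\bA_v^-)\Big).
\end{equation}

For $M=\TT$ or $\bA$, let $H^i_f(M)$ be the cohomology of the complex
\[
C^i_f(M)=C^i(G_\Sigma,M)\oplus\bigoplus_v C^{i-1}(K_v,M_v^-),\qquad
d(c,b)=(-dc,\ \res c+db).
\]
With $M$ in place of each $M_v^-$, the same formula defines the complex
$C^\bullet_c(M)$ and the compactly supported cohomology $H^i_c(M)$. The
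projection $C_f^\bullet(M)\to C^\bullet(G_\Sigma,M)$ and the surjection
$C^\bullet_c(M)\to C^\bullet_f(M)$ give long exact sequences
\begin{gather}
\cdots\to H^i_f(M)\to H^i(G_\Sigma,M)\to\bigoplus_v H^i(K_v,M_v^-)
\to H^{i+1}_f(M)\to\cdots,\label{first}\\
\cdots\to\bigoplus_{v\mid p}H^{i-1}(K_v,M_v^+)\to H^i_c(M)\to H^i_f(M)
\to\bigoplus_{v\mid p}H^i(K_v,M_v^+)\to\cdots.\label{second}
\end{gather}

Finally, we recall the duality theorems of Tate and Poitou--Tate
(\cite[7.2.6]{NSW}, \cite[Prop.\ 5.4.3]{N}; see also \cite{Li}). Let $M$ be a
finite $p$-primary module for the Galois group in question, and let
$M'=\Hom(M,\mu_{p^\infty})$.
\begin{enumerate}
\item[(D)] There are natural isomorphisms
$H^i(K_v,M)\cong H^{2-i}(K_v,M')^\vee$ and
$H^i_c(M)\cong H^{3-i}(G_\Sigma,M')^\vee$. Up to sign, they identify the map
$H^{i-1}(K_v,M)\to H^i_c(M)$ with the dual of restriction.
\end{enumerate}
All these groups are finite. Hence (D) passes to the limit, and holds
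$\La$-linearly for $\TT$, $\bA$, $\TT_v^\pm$ and $\bA_v^\pm$.

\section{The pairing from a projective resolution}\label{pairing}

We prove Theorem 2.1 of \cite{BZ} in the following form, in which the kernel
is zero and not only of class zero.

\begin{thm}\label{main}
If $X$ has rank $0$ over $\La$, then there is an injective $\La$-homomorphism
\[
\varphi\colon X\to a^1(X)=\Ext^1_\La(X^\#,\La)
\]
such that
\[
[\Coker\varphi]=\sum_{v\in P}\,[\La\otimes_{\La(G_v)}T^*]
\qquad\text{in }K_0(\MHG).
\]
\end{thm}

The error terms in the proof all come from the modules
\[
B=H^0(G_\Sigma,\bA)^\vee=E(\Ki)[p^\infty]^\vee
\qquad\text{and}\qquad D_v=H^0(K_v,\bA_v^-)^\vee .
\]
The first lemma below is the means of computing adjoints. The other three
deal with $B$ and $D_v$.

\begin{lem}\label{cochains}
\begin{enumerate}[a)]
\item Let $\Pi$ be $G_\Sigma$ or the absolute Galois group of $K_v$, and let
$U$ be a free $\Zp$-module of finite rank with a continuous action of $\Pi$.
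Then $C^\bullet(\Pi,\La^\vee\otimes U)^\vee$ is a complex of projective compact
$\La$-modules, and
\[
a^0\big(C^\bullet(\Pi,\La^\vee\otimes U)^\vee\big)=C^\bullet(\Pi,\La\otimes U)
\]
naturally in $\Pi$ and $U$. In particular
$a^0(C^\bullet_f(\bA)^\vee)=C^\bullet_f(\TT)$.
\item For a complex $\cdots\to L_1\to L_0$ of projective compact $\La$-modules
there is a natural exact sequence
\[
0\to a^1(H_0(L_\bullet))\to H^1(a^0(L_\bullet))\to a^0(H_1(L_\bullet)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
a) The module $V=(\La^\vee\otimes U)^\vee=\La\otimes U^*$ is free of finite
rank over $\La$. The Galois-invariant pairing
$\langle\lambda\otimes u^*,\mu\otimes u\rangle=u^*(u)\,\mu\lambda^\#$
identifies $a^0(V)$ with $\La\otimes U$.

Cochains with discrete values are locally constant, so
$C^i(\Pi,V^\vee)^\vee=V\,\widehat\otimes\,\Zp[[\Pi^i]]$. Here $y\otimes z$, for
$y\in V$ and $z\in\Pi^i$, is the functional $b\mapsto y(b(z))$. A homomorphism
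from this module to a compact module $M$ is the same as a continuous map
$\Pi^i\to\Hom_\La(V,M)$. This is an exact functor of $M$, because surjections
of profinite groups have continuous sections. So the module is projective, and
its $a^0$ is $C^i(\Pi,a^0(V))$. A cochain $c$ corresponds to the homomorphism
$y\otimes z\mapsto\langle y,c(z)\rangle$. As the pairing is Galois-invariant,
this formula respects the differentials. It is clearly natural.

b) Apply $a^0$ to $0\to H_1(L_\bullet)\to L_1/dL_2\to dL_1\to0$, and divide
$a^0(dL_1)$ and $a^0(L_1/dL_2)$ by the image of $a^0(L_0)$.
\end{proof}

In the next lemma, the device of tensoring a resolution of the trivial module
is taken from \cite[Lemmas 2.3 and 2.4]{BZ}. The case of $\PGL_2$ replaces
\cite[Prop.\ 4.2]{Z2} by an Euler characteristic argument in the spirit of
\cite{S3,AW}.

\begin{lem}\label{zero}
Let $\cG$ be $G$ or some $G_v$, and let $N$ be a $\La(\cG)$-module that is
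finitely generated over $\Zp$. Then $\Ind_{\cG}N$ lies in $\MHG$. Its class is
zero in each of the following cases:
\begin{enumerate}[a)]
\item $N$ is finite;
\item there is a continuous homomorphism $\rho$ from $\cG$ to $Q=\Zp$ or to
$Q=\PGL_2(\Zp)$ such that $\rho(\cG\cap H)$ is open.
\end{enumerate}
\end{lem}

\begin{proof}
As $H\cG$ is open in $G$, induction takes modules finitely generated over
$\La(\cG\cap H)$ to modules finitely generated over $\La(H)$. This gives the
first assertion.

We claim that for both groups $Q$ the trivial module $\Zp$ has a finite
resolution $R_\bullet$ by finitely generated projective $\La(Q)$-modules with
\[
\bigoplus_{i\text{ even}}R_i\cong\bigoplus_{i\text{ odd}}R_i .
\]
For $Q=\Zp$ take $0\to\La(Q)\to\La(Q)\to\Zp\to0$. The group $Q=\PGL_2(\Zp)$
acts faithfully, with determinant $1$, on its $3$-dimensional Lie algebra.
Since $p-1>3$, it has no element of order $p$. So it is a Poincar\'e group of
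dimension $3$ with trivial dualising character (\cite[V.2.5.8]{La}, \cite{S1}).
Thus $\Zp$ has a finite resolution $R_\bullet$ by finitely generated projective
modules, and $H^i(Q,V)$ is dual to $H^{3-i}(Q,V^\vee)$ for each simple
$\La(Q)$-module $V$. The action on $V$ factors through $\PGL_2(\Fp)$, where
every element is conjugate to its inverse. Hence $V\cong V^\vee$ by the
Brauer--Nesbitt theorem, and
\[
\sum_i(-1)^i\dim_{\Fp}\Hom_{\La(Q)}(R_i,V)=\sum_i(-1)^i\dim_{\Fp}H^i(Q,V)=0 .
\]
The even and odd parts of $R_\bullet$ therefore have the same maximal
semisimple quotient. Being projective, they are isomorphic. This proves the
claim.

In case a) let $\rho$ be the projection of $\cG$ onto its image $Q\cong\Zp$ in
$\Gamma$. In either case $N\otimes R_\bullet$, with the diagonal action of
$\cG$, is a resolution of $N$. An open subgroup of $\cG$ acts trivially on
$N/pN$, and over this subgroup $(N\otimes R_i)/p$ is a finite sum of copies of
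$R_i/p$. By Nakayama's lemma, $N\otimes R_i$ is thus finitely generated over
$\La(\cG\cap H)$ in case b). In case a) it is finitely generated over
$\La(\cG)$ and killed by a power of $p$. So the modules
$\Ind_{\cG}(N\otimes R_i)$ lie in $\MHG$, and the alternating sum of their
classes is zero by the claim.
\end{proof}

Call a $\La$-module \emph{small} if it is finite, or if $B$ is infinite and the
module is finitely generated over $\Zp$. Subquotients of small modules are
small. The module $B$ is small, and by (L) so are all the $a^i(B)$.

\begin{lem}\label{small}
Small modules have class zero, and $a^1(B)=a^2(B)=0$.
\end{lem}

\begin{proof}
If $B$ is finite, use Lemma \ref{zero}a) and (L), with $\dim G\geq2$. Suppose
that $B$ is infinite. By Serre's theorem \cite{S2} the Galois action on $T$ has
open image in $\GL_2(\Zp)$. In particular $T\otimes\Qp$ is irreducible, so the
infinite Galois-stable group $E(\Ki)[p^\infty]$ is all of $E[p^\infty]$. We get
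a map $G\to\GL_2(\Zp)$ with open image. Hence $\dim G\geq4$, and (L) gives the
second assertion. The determinant is the cyclotomic character, so the image of
$H$ contains an open subgroup of $\SL_2(\Zp)$. Lemma \ref{zero}b) now applies
with $Q=\PGL_2(\Zp)$.
\end{proof}

Each $D_v$ is induced from a $\La(G_v)$-module that is finitely generated over
$\Zp$. So $D_v$ and all the $a^i(D_v)$ lie in $\MHG$.

\begin{lem}\label{local}
\begin{enumerate}[a)]
\item If $v\mid p$, then $a^1(D_v)=0$, and $D_v$ and all the $a^i(D_v)$ have
class zero.
\item If $v\nmid p$, then $H^1(K_v,\TT)$ is torsion, and the map
$a^1(D_v)\to H^1(K_v,\TT)$ given by Lemma \ref{cochains} is bijective.
\item If $v\nmid p$, then $a^i(D_v)=0$ for $i\geq3$. The class of $a^2(D_v)$ is
$[\Ind_{G_v}T^*]$ if $v\in P$, and zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
a) Here $D_v$ is induced from $\tilde E(k_w)[p^\infty]^\vee$, where $k_w$ is
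the residue field of $\Kw$ and $\tilde E$ is the reduced curve. If $k_w$ is
finite, use (L) and Lemma \ref{zero}a). If $k_w$ is infinite, then the quotient
of $G_v$ by inertia is an infinite procyclic $p$-adic Lie group, so there is an
unramified surjection $\rho\colon G_v\to\Zp$. It cannot factor through
$G_v/(G_v\cap H)\cong\Zp$, because $v$ ramifies in $\Kc$. Hence
$\rho(G_v\cap H)$ is open and $\dim G_v\geq2$. Now use (L) and Lemma
\ref{zero}b).

b) By the structure of tame inertia, the absolute Galois group of
$K_v(\mu_{p^\infty})$ has a normal subgroup of order prime to $p$ with quotient
$\Zp$. So the absolute Galois group $\Pi_w$ of $\Kw$ has such a subgroup with
quotient $\Zp$ or $0$. It follows that $H^1(\Kw,E[p^\infty])^\vee$ is finitely
generated over $\Zp$, and that the induced module $H^1(K_v,\bA)^\vee$ is
torsion. This gives the first assertion by (D). It gives the second by Lemma
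\ref{cochains}b), applied to $C^\bullet(K_v,\bA)^\vee$.

c) If $v$ is finitely ramified, then $\dim G_v=1$, and we conclude by (L) and
Lemma \ref{zero}a). Suppose that $v$ is infinitely ramified. Then $p^\infty$
divides $[\Kw:K_v(\mu_{p^\infty})]$, so $\Pi_w$ has order prime to $p$. Thus
$C^\bullet(K_v,\bA)^\vee$ is a projective resolution of $D_v$, and
\[
a^i(D_v)=H^i(K_v,\TT)\cong H^{2-i}(K_v,\bA)^\vee
\]
by Lemma \ref{cochains}a) and (D). This is $D_v$ for $i=2$ and zero otherwise.
If $v\in P$, then $D_v=\Ind_{G_v}T^*$. If $v\notin P$, then $\Pi_w$ acts on $T$
through a nontrivial subgroup of $\SL_2(\Zp)$ of order prime to $p$. Such a
group embeds in $\SL_2(\Fp)$, where the stabiliser of a nonzero vector has
order $p$. So it fixes no nonzero point of $E[p]$, and $D_v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y=H^1_f(\bA)^\vee$ and $D=\bigoplus_vD_v$. As $\bA_v^-=\bA$ for at least
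one $v$, the map $H^0(G_\Sigma,\bA)\to\bigoplus_vH^0(K_v,\bA_v^-)$ is
injective. So \eqref{first} and \eqref{selmer} give $H^0_f(\bA)=0$ and an exact
sequence
\begin{equation}\label{XY}
0\to X\to Y\to D\to B\to0 .
\end{equation}
In particular $Y$ is finitely generated and torsion.

\medskip
\emph{Step 1: a projective resolution of $Y$.}
The differential $C^1_f(\bA)^\vee\to C^0_f(\bA)^\vee$ is onto a projective
module, so it splits. Let $F_0$ be its kernel, and let
$F_i=C_f^{i+1}(\bA)^\vee$ for $i\geq1$. By Lemma \ref{cochains}a), $F_\bullet$
is a complex of projective modules with
\[
H_i(F_\bullet)=H^{i+1}_f(\bA)^\vee,\qquad
H^i(a^0(F_\bullet))=H^{i+1}_f(\TT)\qquad(i\geq0).
\]
Thus $H_0(F_\bullet)=Y$ and $H^1_f(\TT)=a^0(Y)=0$. By \eqref{first} we have
$H_i(F_\bullet)=0$ for $i\geq2$. Since $H^2(K_v,\bA_v^+)=0$, the sequence
\eqref{second} and (D) give
\[
H_1(F_\bullet)\cong
\Ker\Big(H^1(G_\Sigma,\TT)\to\bigoplus_{v\mid p}H^1(K_v,\TT_v^-)\Big).
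\]
As $H^1_f(\TT)=0$, the sequence \eqref{first} embeds this kernel in
$\bigoplus_{v\nmid p}H^1(K_v,\TT)$, which is torsion by Lemma \ref{local}b).
On the other hand $a^1(B)=0$, so Lemma \ref{cochains} embeds
$H^1(G_\Sigma,\TT)$ in the torsion-free module $a^0(H^1(G_\Sigma,\bA)^\vee)$.
Hence $H_1(F_\bullet)=0$. So $F_\bullet$ is a resolution of $Y$, and
\[
a^i(Y)=H^{i+1}_f(\TT)\qquad(i\geq0).
\]

\medskip
\emph{Step 2: the adjoints of $Y$.}
Let $W$ be the cokernel of $a^1(D)\to a^1(Y)$. The inclusion $b\mapsto(0,b)$ of
the local cochains into $C_f^\bullet(\bA)$ dualises to a chain map
$F_\bullet\to\bigoplus_vC^\bullet(K_v,\bA_v^-)^\vee$, which induces $Y\to D$ on
$H_0$. By the naturality in Lemma \ref{cochains}, the map $a^1(D)\to a^1(Y)$ is
therefore the composite
\[
a^1(D)\to\bigoplus_vH^1(K_v,\TT_v^-)\to H^2_f(\TT),
\]
whose second arrow is the one in \eqref{first}. By Lemma \ref{local}a) and b),
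the image of the first arrow is $\bigoplus_{v\nmid p}H^1(K_v,\TT)$. On this
summand the second arrow factors through $H^2_c(\TT)$. So \eqref{second} yields
the exact sequence
\begin{multline*}
\bigoplus_{v\mid p}H^1(K_v,\TT_v^+)\oplus\bigoplus_{v\nmid p}H^1(K_v,\TT)
\to H^2_c(\TT)\to W\\
\to\bigoplus_{v\mid p}H^2(K_v,\TT_v^+)\to H^3_c(\TT)\to a^2(Y)\to0 .
\end{multline*}
By (D) the first arrow is, up to sign, the dual of the map in \eqref{selmer}.
Its cokernel is therefore $X$. Applying (D) to the other terms, we obtain the
exact sequence
\begin{equation}\label{XW}
0\to X\to W\to\bigoplus_{v\mid p}D_v\to B\to a^2(Y)\to0 .
\end{equation}
In the same way \eqref{second} and (D) give $a^i(Y)=0$ for $i\geq3$. Thus
$a^i(Y)$ is small for all $i\geq2$.

\medskip
\emph{Step 3: restriction from $Y$ to $X$.}
Let $D'=\Ker(D\to B)$. The map $a^1(D)\to a^1(D')$ is onto, because $a^2(B)=0$.
For every $i$ the kernel and cokernel of $a^i(D)\to a^i(D')$ are subquotients
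of adjoints of $B$. They are small, so $[a^i(D')]=[a^i(D)]$ by Lemma
\ref{small}. By \eqref{XY} we have $Y/X=D'$, and the long exact sequence of
$\Ext$ becomes
\begin{equation}\label{WX}
0\to W\to a^1(X)\to a^2(D')\to a^2(Y)\to a^2(X)\to a^3(D')\to a^3(Y)\to\cdots.
\end{equation}

Define $\varphi$ as the composite of the injections $X\to W\to a^1(X)$ in
\eqref{XW} and \eqref{WX}. Its cokernel fits into the exact sequence
\[
0\to\Ker\Big(\bigoplus_{v\mid p}D_v\to B\Big)\to\Coker\varphi
\to\Ker\big(a^2(D')\to a^2(Y)\big)\to0 .
\]
The outer terms lie in $\MHG$, hence so does $\Coker\varphi$. As $B$ and
$a^2(Y)$ are small, Lemmas \ref{small} and \ref{local} give
\[
[\Coker\varphi]=\sum_{v\mid p}[D_v]+\sum_v[a^2(D_v)]
=\sum_{v\in P}[\Ind_{G_v}T^*].\qedhere
\]
\end{proof}

\begin{remark}
Theorem 2.1 of \cite{BZ} asserts the existence of a map, and we have not
compared our $\varphi$ with the particular one built there. If $X$ lies in
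$\MHG$, then the difference $[\Coker\varphi]-[\Ker\varphi]=[a^1(X)]-[X]$ is the
same for every map.
\end{remark}

\section{Higher $\Ext$ groups and the functional equation}\label{higher}

The following is proved in \cite[Prop.\ 3.6]{BZ} for $X$ in $\MHG$, when either
$G$ is open in $\GL_2(\Zp)$ or the homology of $X$ satisfies a uniform bound
along the tower.

\begin{pro}\label{higherext}
If $X$ has rank $0$ over $\La$, then $a^i(X)$ has class zero for every
$i\geq2$.
\end{pro}

\begin{proof}
The modules $a^i(Y)$ and $a^{i+1}(Y)$ are small, so \eqref{WX} gives
$[a^i(X)]=[a^{i+1}(D')]=[a^{i+1}(D)]$. This is zero by Lemma \ref{local}a)
and c).
\end{proof}

Let $S^*\subset\La$ be the canonical two-sided Ore set of \cite{CFKSV}. It
consists of non-zero-divisors and is stable under $\#$, and $\MHG$ is the
category of finitely generated $S^*$-torsion modules. There is an exact
sequence \cite[\S3]{CFKSV}
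\[
K_1(\La)\to K_1(\La_{S^*})\xrightarrow{\ \partial\ }K_0(\MHG)\to0 .
\]
A \emph{characteristic element} of $M$ is a preimage of $[M]$ under $\partial$.
For a matrix $x$, let $x^\#$ be its transpose with $\#$ applied to each entry.
This defines an involution of $K_1(\La_{S^*})$.

\begin{thm}
Suppose that $X$ lies in $\MHG$, and let $\xi$ be a characteristic element of
$X$. For $v\in P$ let $\alpha_v$ be a characteristic element of
$\Ind_{G_v}T^*$. Then there is an element $\varepsilon$ in the image of
$K_1(\La)$ such that
\[
\xi^\#=\xi\,\varepsilon\prod_{v\in P}\alpha_v .
\]
\end{thm}

\begin{proof}
We first recall the effect of $\#$ on classes (cf.\ \cite[Prop.\ 3.1]{BZ}). The
functors $a^i$ preserve $\MHG$, because $\Ext$ commutes with localisation at
$S^*$. On this category $a^0$ vanishes, and $\La$ has finite global dimension.
So
\[
\iota[M]=\sum_{i\geq1}(-1)^{i+1}[a^i(M)]
\]
defines an endomorphism of $K_0(\MHG)$. Let $x$ be an $n\times n$ matrix over
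$\La$ that is invertible over $\La_{S^*}$. Then $\partial x=[\La^n/\La^nx]$.
The first adjoint of $\La^n/\La^nx$ is $\La^n/\La^nx^\#$ and its other adjoints
vanish, so $\partial(x^\#)=\iota(\partial x)$. Clearing denominators shows that
such matrices generate $K_1(\La_{S^*})$. Hence
$\partial(\xi^\#)=\iota[X]$.

By Proposition \ref{higherext} and Theorem \ref{main} we conclude that
\[
\partial(\xi^\#)=[a^1(X)]=[X]+\sum_{v\in P}[\Ind_{G_v}T^*]
=\partial\Big(\xi\prod_{v\in P}\alpha_v\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} K.\ Ardakov and S.\ Wadsley, $K_0$ and the dimension filtration
for $p$-torsion Iwasawa modules, \emph{Proc.\ London Math.\ Soc.}\ \textbf{97}
(2008), 31--59.

\bibitem{BZ} T.\ Backhausz and G.\ Z\'abr\'adi, Algebraic functional equations
and completely faithful Selmer groups, arXiv:1405.6180 (2014).

\bibitem{CFKSV} J.\ Coates, T.\ Fukaya, K.\ Kato, R.\ Sujatha and O.\ Venjakob,
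The $\GL_2$ main conjecture for elliptic curves without complex multiplication,
\emph{Publ.\ Math.\ IH\'ES} \textbf{101} (2005), 163--208.

\bibitem{CG} J.\ Coates and R.\ Greenberg, Kummer theory for abelian varieties
over local fields, \emph{Invent.\ Math.}\ \textbf{124} (1996), 129--174.

\bibitem{FK} T.\ Fukaya and K.\ Kato, A formulation of conjectures on $p$-adic
zeta functions in noncommutative Iwasawa theory, \emph{Amer.\ Math.\ Soc.\
Transl.\ Ser.\ 2} \textbf{219} (2006), 1--85.

\bibitem{J1} U.\ Jannsen, Iwasawa modules up to isomorphism, \emph{Adv.\ Stud.\
Pure Math.}\ \textbf{17} (1989), 171--207.

\bibitem{J2} U.\ Jannsen, A spectral sequence for Iwasawa adjoints,
\emph{M\"unster J.\ Math.}\ \textbf{7} (2014); numbering as in arXiv:1307.6547.

\bibitem{JO} S.\ Jha and T.\ Ochiai, Control theorem and functional equation of
Selmer groups over $p$-adic Lie extensions, \emph{Selecta Math.}\ \textbf{26}
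(2020); arXiv:1910.05454.

\bibitem{La} M.\ Lazard, Groupes analytiques $p$-adiques, \emph{Publ.\ Math.\
IH\'ES} \textbf{26} (1965).

\bibitem{Li} M.\ F.\ Lim, Poitou--Tate duality over extensions of global
fields, \emph{J.\ Number Theory} \textbf{132} (2012); arXiv:1104.1484.

\bibitem{LS} M.\ F.\ Lim and R.\ T.\ Sharifi, Nekov\'a\v{r} duality over
$p$-adic Lie extensions of global fields, \emph{Doc.\ Math.}\ \textbf{18}
(2013); arXiv:1104.1230.

\bibitem{N} J.\ Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque
\textbf{310} (2006).

\bibitem{NSW} J.\ Neukirch, A.\ Schmidt and K.\ Wingberg, \emph{Cohomology of
number fields}, 2nd edition, Springer, 2008.

\bibitem{P} B.\ Perrin-Riou, Groupes de Selmer et accouplements; cas
particulier des courbes elliptiques, \emph{Doc.\ Math.}, Extra Volume Kato
(2003), 725--760.

\bibitem{S1} J.-P.\ Serre, Sur la dimension cohomologique des groupes profinis,
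\emph{Topology} \textbf{3} (1965), 413--420.

\bibitem{S2} J.-P.\ Serre, Propri\'et\'es galoisiennes des points d'ordre fini
des courbes elliptiques, \emph{Invent.\ Math.}\ \textbf{15} (1972), 259--331.

\bibitem{S3} J.-P.\ Serre, La distribution d'Euler--Poincar\'e d'un groupe
profini, in \emph{Galois representations in arithmetic algebraic geometry},
Cambridge Univ.\ Press, 1998, 461--493.

\bibitem{Z1} G.\ Z\'abr\'adi, Characteristic elements, pairings and functional
equations over the false Tate curve extension, \emph{Math.\ Proc.\ Cambridge
Philos.\ Soc.}\ \textbf{144} (2008), 535--574.

\bibitem{Z2} G.\ Z\'abr\'adi, Pairings and functional equations over the
$\GL_2$-extension, \emph{Proc.\ London Math.\ Soc.}\ \textbf{101} (2010),
893--930.

\end{thebibliography}

\end{document}
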